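\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OK}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Sol}{\mathscr{S}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\title{The square-free sieve by elementary geometry of numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
To count the square-free values of a polynomial $f$ is to show that the
conditions $p^2\nmid f$ behave independently. The outcome is a formula
\begin{equation}\label{eq:shape}
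\text{main term}+O(\text{error from small primes})+O(\delta(N)),
\end{equation}
where $\delta(N)$ counts the arguments of size at most $N$ at which $f$ is
divisible by the square of a large prime. The difficulty lies in $\delta(N)$.
The main theorems of Helfgott (\cite{He}, Thms.\ 5.1 and 5.2) give
(\ref{eq:shape}) for irreducible cubics $f(x)$ and for binary forms $f(x,y)$
of degree at most six, with these total errors:

\begin{center}\begin{tabular}{l|ll}
$\deg_{\irr}(f)$ & $f(x)$ & $f(x,y)$\\ \hline
$1,2$ & & $N^{4/3}(\log N)^C$\\
$3$ & $N/(\log N)^{b}$ & $N^{4/3}(\log N)^C$\\
$4$ & & $N^{4/3}(\log N)^C$\\
$5$ & & $N^{1.9537\dotsc+\epsilon}$\\
$6$ & & $N^2/(\log N)^{b-\epsilon}$
\end{tabular}\end{center}

We write $\deg_{\irr}(f)$ for the highest degree of an irreducible factor of
$f$. The exponent $b$ varies with the Galois group and is always below $0.84$.
The proofs use canonical heights, descent on elliptic curves and on Jacobians
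of genus two, Mumford's gap principle and bounds for sphere packings. For
cubics $f(x)$, Reuss \cite{Re} later saved a power of $N$ by the approximate
determinant method. Section \ref{sec:past} has more on earlier work.

We give a short, self-contained proof that needs none of these tools. Up to a
factor $(\log N)^C$, the errors come out as follows:

\begin{center}\begin{tabular}{l|ll}
$\deg_{\irr}(f)$ & $f(x)$ & $f(x,y)$\\ \hline
$1,2$ & & $N^{4/3}$\\
$3$ & $N^{6/7}$ & $N^{4/3}$\\
$4$ & & $N^{4/3}$\\
$5$ & & $N^{5/3}$\\
$6$ & & $N^{2-2/217}$
\end{tabular}\end{center}

There is one exception. If a form has a rational linear factor, the error from
small primes makes us replace $N^{4/3}$ by $N^{3/2}$. The argument in
\cite{He} gives no more than this either, and the exponent $4/3$ printed
there would, in this case, have strong consequences for the zeros of
$\zeta(s)$. See the remark in section \ref{sec:main}.

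Section \ref{sec:sieve} deals with the small primes, and section
\ref{sec:large} with $\delta(N)$. A large square factor gives an equation
$\alpha^2\beta=m(x-\theta y)$ in a number field. We use it in two ways.
When $\beta$ is fixed, the possible $\alpha$ repel one another; this alone
settles forms of degree at most five. When $\alpha$ is confined to a rational
plane, its direction has only one parameter, and determinants of order at most
six show that most directions cannot occur. This settles cubic polynomials and
sextic forms.

\section{Notation}
The letter $p$ denotes a prime and $k$ a positive square-free integer. Zero is
not square-free. The functions $\mu$, $\tau$, $\omega$ are the usual ones, and
$N$ is large. Implied constants, large constants $C$ and small constants $c$
depend only on the polynomial and may change from line to line. We put
$\LL=(\log N)^C$. We use freely the bound
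$\sum_{d\le X}\tau(d)^C\ll X\LL$, for $X\le N^C$, and its consequences by
partial summation.

A polynomial is \emph{square-free} if it has no repeated factor over $\Q$. For
$f\in\Z[x]$, let $\ell(q)$ be the number of zeros of $f$ in $\Z/q$, and let
\[\delta(N)=\#\{1\le x\le N:\ p^2|f(x)\text{ for some }p>N^{1/2}\}.\]
For $v=(x,y)\in\Z^2$ put $|v|=\max(|x|,|y|)$, and call $v$ \emph{primitive} if
$\gcd(x,y)=1$. For a form $f\in\Z[x,y]$, let $\ell_2(q)$ be the number of
zeros of $f$ in $(\Z/q)^2$, and let
\[\delta(N)=\#\{v\text{ primitive},\ |v|\le N:\
p^2|f(v)\text{ for some }p>N\}.\]

Let $K$ be a number field of degree $n$ with ring of integers $\OK$. We
identify $\xi\in K$ with its vector of conjugates
$(\xi_1,\dotsc,\xi_n)\in\C^n$, of Hermitian length $|\xi|$. Vectors are
multiplied coordinatewise; $\Tr$ and $\Nm$ are the sum and the product of the
coordinates. The real span of $K$ is a Euclidean space in which $\OK$ is a
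lattice. A \emph{plane} $L$ is a two-dimensional $\Q$-subspace of $K$, and
$\det L$ is the covolume of $L\cap\OK$ in its real span $L_\R$. The
\emph{direction} of a vector is the real line through it. The directions in
$L_\R$, or in $\R^2$, form a circle of length $\pi$.

We record three standard facts.
\begin{enumerate}
\item[(F1)] A non-zero wedge product of elements of $\OK$ has length $\gg1$.
\item[(F2)] In a lattice of rank two and covolume $D$, vectors of length
$\ll T$ with different directions make an angle $\gg D/T^2$. So an arc of
length $\eta$ contains $O(1+\eta T^2/D)$ such directions.
\item[(F3)] For $d\ge1$, there are $O(\tau(d)^n\LL)$ elements $\xi\in\OK$ with
$|\xi|\le N^C$ and $|\Nm\xi|=d$. Indeed, at most $\tau(d)^n$ ideals have norm
$d$, and by the unit theorem each has $O(\LL)$ generators of this size.
\end{enumerate}

\section{Sieving}\label{sec:sieve}
\subsection{A truncated sum}
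Fix $Y\ge1$. For an integer $h$, put
\[S(h)=\sum_{k\le Y,\ k^2|h}\mu(k).\]
If $h$ is square-free, then $S(h)=1$.

\begin{lem}\label{lem:trunc}
If $p^2|h$, then
\begin{equation}\label{eq:pair}
|S(h)|\le\#\{k:\ Y/p<k\le Y,\ p\nmid k,\ k^2|h\}.
\end{equation}
If $p$ is the least such prime, then either $p>Y^2$ and $S(h)=1$, or
\[|S(h)|\le\#\{k:\ Y<k\le Y^2,\ k^2|h\}.\]
\end{lem}
\begin{proof}
For $p\nmid k$, the terms $k$ and $pk$ cancel when both are at most $Y$. This
gives (\ref{eq:pair}). Now let $p$ be least. If $p\le Y$, each $k$ in
(\ref{eq:pair}) has $Y<pk\le Y^2$. If $p>Y$, only $k=1$ occurs in $S(h)$, and
$pk=p$ lies in $(Y,Y^2]$ unless $p>Y^2$.
\end{proof}

\subsection{Small primes}
\begin{prop}\label{prop:sieve1}
Let $f\in\Z[x]$ be square-free. Then
\[\#\{1\le x\le N: f(x)\text{ square-free}\}
=N\prod_p\Big(1-\frac{\ell(p^2)}{p^2}\Big)+O(N^{2/3}\LL+\delta(N)).\]
\end{prop}
\begin{proof}
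By Hensel's lemma, $\ell(k^2)\le\tau(k)^C$. So $k^2|f(x)$ for
$N\ell(k^2)/k^2+O(\tau(k)^C)$ values of $x$. Take $Y=N^{1/3}$. Then
$\sum_xS(f(x))$ is the main term plus $O((N/Y+Y)\LL)$. By Lemma
\ref{lem:trunc}, the values that are not square-free contribute
$O((N/Y+Y^2)\LL+\delta(N))$ to this sum.
\end{proof}

\begin{prop}\label{prop:sieve2}
Let $f$ be a square-free form with $2\le\deg f\le6$. Then
\[\#\{|v|\le N: f(v)\text{ square-free}\}
=4N^2\prod_p\Big(1-\frac{\ell_2(p^2)}{p^4}\Big)+O(N^{a}\LL+\delta(N)),\]
where $a=3/2$ if $f$ has a linear factor over $\Q$, and $a=4/3$ otherwise.
\end{prop}
\begin{proof}
Let $N^{1/2}\le Y\le N$. Let $\mathscr N_k(T)$ count the $v$ with $0<|v|\le T$
and $k^2|f(v)$. With $s(k)$ and $C_0$ as in Lemma \ref{lem:lattice}, put
$E=\sum_{k\le Y}\tau(k)^{C_0}/s(k)$. By that lemma,
\[\sum_{0<|v|\le N}S(f(v))=\sum_{k\le Y}\mu(k)\mathscr N_k(N)\]
is the main term plus $O(N^2\LL/Y+NE)$.

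We must remove the $v$ for which $f(v)$ is not square-free. If a prime $p$
divides $v$, then $p^2|f(v)$. By (\ref{eq:pair}), the imprimitive $v$
therefore contribute at most
\[\sum_{p\le N}\ \sum_{Y/p<k\le Y}\mathscr N_k(N/p)
\ll\sum_{p\le N}\Big(\frac{N^2\LL}{pY}+\frac{NE}{p}\Big)
\ll(N^2/Y+NE)\LL.\]
By Lemmas \ref{lem:trunc} and \ref{lem:lattice}, the primitive $v$ contribute
\[\ll\delta(N)+\sum_{Y<k\le Y^2}\tau(k)^{C}(N^2/k^2+1)
\ll\delta(N)+(N^2/Y+Y^2)\LL.\]
In general $E\ll Y\LL$, and we take $Y=N^{1/2}$. If $f$ has no linear factor,
then $E\ll Y^{1/2}\LL$ by Lemma \ref{lem:short}, and we take $Y=N^{2/3}$.
\end{proof}

\section{Large square divisors}\label{sec:large}
\subsection{Factorization and planes}\label{subs:setup}
Let $g$ be an irreducible form of degree $n\ge2$; a polynomial in one variable
is treated as a form with $y=1$. Let $\mathscr X$ be a set of primitive vectors
with $|v|\le N$. Call $p$ \emph{exceptional} if $p^2|g(v)$ for some
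$v\in\mathscr X$. We shall count exceptional primes, ignoring finitely many.

If $g$ has leading coefficient $a$, then $a^{n-1}g(x,y)=\Nm(ax-\theta y)$ for
an algebraic integer $\theta$ of degree $n$. Replacing $(x,y)$ by
$(ax,y)/\gcd(a,y)$ changes $N$ by a bounded factor and keeps $y=1$ if it was
so. We may thus assume that $g(x,y)=\Nm(x-\theta y)$. Let $K=\Q(\theta)$.

\begin{lem}\label{lem:factor}
There is a positive multiple $m$ of $2\Disc g$ with the following property.
If $(x,y)$ is primitive, $p^2|g(x,y)$ and $p\nmid m$, then
\[\alpha^2\beta=m(x-\theta y)\]
for some $\alpha,\beta\in\OK$ such that $|\alpha_i|\asymp p^{1/n}$ for all $i$
and $\Nm(\alpha)/p$ is an integer dividing $m$.
\end{lem}
\begin{proof}
We have $p\nmid y$. By Dedekind's factorization theorem,
$\mathfrak p=(p,x-\theta y)$ is a prime ideal of norm $p$. No other prime above
$p$ can divide $x-\theta y$, and so $\mathfrak p^2|x-\theta y$. Minkowski's
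theorem gives a non-zero $\alpha\in\mathfrak p$ with $|\alpha|\ll p^{1/n}$. As
$|\Nm\alpha|\ge p$, all $|\alpha_i|\asymp p^{1/n}$. Also
$(\alpha)=\mathfrak{pc}$, where $\mathfrak c$ has norm at most an integer $C_1$
depending only on $K$. Take $m=2|\Disc g|(C_1!)^2$.
\end{proof}

Fix $A\ge1$ and put $B=N/A^2$. For each exceptional $p\nmid m$ with
$A^n<p\le2A^n$, choose one vector $(x,y)\in\mathscr X$ with $p^2|g(x,y)$ and one
pair $\alpha,\beta$ as in the lemma. Call these tuples \emph{solutions}, and
let $\Sol$ be the set of them. There are $O(\log N)$ ranges of $A$ to consider.
Every solution satisfies
\[|\alpha_i|\asymp A,\qquad 0<|\beta|\ll B,\]
so we may assume $B\gg1$. The norm of a rational multiple of $\alpha$ has
$p$-adic valuation $1\bmod n$. Hence \emph{the $\alpha$ of different solutions
have different directions}. Trivially $\#\Sol\ll A^n$.

\begin{lem}\label{lem:plane}
Each $\alpha$ lies in a plane $L$ with $\det L\ll A^{(n-2)/(n-1)}$.
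\end{lem}
\begin{proof}
Dividing by an integer, assume $\alpha$ primitive in $\OK$ and
$|\alpha|\ll A$. The orthogonal projection of $\OK$ along $\alpha$ is a lattice
of rank $n-1$ and covolume $\asymp1/|\alpha|$. It has a non-zero vector of
length $\ll|\alpha|^{-1/(n-1)}$. Let $L$ be spanned by $\alpha$ and a lift of
this vector.
\end{proof}

Consider some solutions whose $\alpha$ lie in a plane $L$, with directions in
an arc of small length $\eta$. Let $\alpha_*$ be one of them. Choose a vector
in $L_\R$ orthogonal to $\alpha_*$ and of the same length, and write it as
$\alpha_*\gamma$. Then $|\gamma|\ll1$. Each $\alpha$ equals
$r\alpha_*(1+t\gamma)$ with $r$, $t$ real, where $|r|\asymp1$ and $t\ll\eta$ is
the tangent of the angle from $\alpha_*$ to $\alpha$. Thus
\begin{equation}\label{eq:local}
\beta=mr^{-2}\alpha_*^{-2}\,(x-\theta y)(1+t\gamma)^{-2}.
\end{equation}

\subsection{Cubic polynomials}
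\begin{prop}\label{prop:cubic}
If $f\in\Z[x]$ is an irreducible cubic, then $\delta(N)\ll N^{6/7}\LL$.
\end{prop}
\begin{proof}
A prime $p>N^{1/2}$ accounts for at most three values of $x$. After a dyadic
subdivision, it is enough to show that $\#\Sol\ll N^{6/7}\LL$ when
$\mathscr X=\{(x,1):N/2<|x|\le N\}$. We shall prove
\begin{equation}\label{eq:twobounds}
\#\Sol\ll B^3,\qquad \#\Sol\ll(NA^{-1/2}+AN^{1/2})\LL.
\end{equation}
The first bound suffices for $A\ge N^{5/14}$, the second for
$N^{2/7}\le A\le N^{5/14}$, and the trivial bound for $A\le N^{2/7}$.

We have $\alpha_i^2=(mx/\beta_i)(1+O(1/N))$. So $\alpha/|\alpha|$ is within
$O(1/N)$ of one of sixteen unit vectors determined by $\beta$. By (F1), the
vectors $\alpha/|\alpha|$ of different solutions are $\gg A^{-2}\gg1/N$ apart.
Each $\beta$ thus occurs $O(1)$ times, which gives the first bound.

For the second, take a plane $L$ from Lemma \ref{lem:plane}. It has an equation
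$\Tr(\lambda\xi)=0$ with $\lambda\in\OK$ primitive, and
$|\lambda|\asymp\det L\ll A^{1/2}$. Cut its directions into $O(B)$ arcs of
length at most $\eta=c/B$, and apply (\ref{eq:local}) on one arc. Write
$\Delta(z)=\prod_{i<j}(z_j-z_i)$. The vector product of $\alpha_*$ and
$\alpha_*\gamma$ is a multiple of $\lambda$ and has length $\asymp A^2$. Hence
$|\gamma_2-\gamma_3|\asymp|\lambda_1|/|\lambda|$, and so on cyclically. It
follows that
\[\kappa:=|\Delta(\gamma)|\asymp|\Nm\lambda|/|\lambda|^3,\qquad 0<\kappa\ll1.\]

Let $w=C(\kappa N)^{-1/2}$. Suppose three solutions in the arc have parameters
$t_1,t_2,t_3$ pairwise at least $w$ apart, and let $u=\max|t_i-t_j|$. Note that
$u\ge1/N$ and $x-\theta=x(1+O(1/N))$. By (\ref{eq:local}), the determinant of
the three vectors $\beta$ has absolute value $\asymp B^3|D|$, where
\[D=\det\big((1+t_j\gamma_i)^{-2}+O(1/N)\big)
=\det\big((1+t_j\gamma_i)^{-2}\big)+O(u/N).\]
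The last determinant is holomorphic and alternating, both in the $t_j$ and in
the $\gamma_i$. Its quotient by $\Delta(t)\Delta(\gamma)$ is therefore
holomorphic. At $t=0$ the quotient is $1\cdot(-2)\cdot3$, the product of the
first three coefficients of $(1+z)^{-2}$. So
\[D=(-6+O(\eta))\Delta(t)\Delta(\gamma)+O(u/N).\]
Now $\kappa|\Delta(t)|\ge\kappa uw^2=C^2u/N$, so the first term dominates when
$C$ is large. Thus $0<B^3|D|\ll B^3\eta^3=c^3$. This contradicts (F1) when $c$
is small.

The parameters $t$ in each arc therefore lie in two intervals of length $2w$.
By (F2), the arc holds $O(1+wA^2/|\lambda|)$ solutions. Summing over arcs and
planes, and using (F3), we find that
\[\#\Sol\ll B\sum_{0<|\lambda|\ll A^{1/2}}
\Big(1+\frac{A^2|\lambda|^{1/2}}{N^{1/2}|\Nm\lambda|^{1/2}}\Big)
\ll B\,(A^{3/2}+A^3N^{-1/2})\LL.\]
This is the second bound in (\ref{eq:twobounds}).
\end{proof}

\subsection{A gap principle for forms}
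From now on $\mathscr X$ consists of all primitive $v$ with $|v|\le N$.

\begin{prop}\label{prop:gap}
For every $n\ge2$, we have $\#\Sol\ll(B^n+NB)\LL$.
\end{prop}
\begin{proof}
Fix $\beta$, and let $d$ be the largest divisor of $\Nm\beta$ prime to $m$.
Set aside the at most $\omega(d)$ solutions with $p|d$. For the others,
$\alpha$ is prime to $d$, and $d|g(x,y)$. Since $g$ has at most
$n^{\omega(d)}$ zeros in $\mathbb P^1(\Z/d)$, we may fix the class of $(x:y)$
there.

Let $\mathfrak m=\{\xi\in\OK:\beta\xi\in d\OK\}$, an ideal dividing $d$. Let
$U$ be the quotient of $(\OK/\mathfrak m)^*$ by the image of $(\Z/d)^*$. For two
of our solutions, $(x',y')\equiv j(x,y)\bmod d$ with $j\in(\Z/d)^*$. Then
$\beta(\alpha'^2-j\alpha^2)\in d\OK$, so $\alpha'^2=\alpha^2$ in $U$. The
kernel of squaring on $U$ has the same order as $U/U^2$. As $d$ is odd, this
order is at most $2^{n\omega(d)}$. So we may also fix the class of $\alpha$ in
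$U$, at a total cost of $\tau(d)^C$.

Put $\sigma=\alpha\beta$. For two different solutions in one class we now have
$\sigma'=j'\sigma+d\xi$ with $j'\in\Z$ and $\xi\in\OK$. Their directions
differ, so (F1) gives
\begin{equation}\label{eq:repel}
|\sigma\wedge\sigma'|=d\,|\sigma\wedge\xi|\gg d.
\end{equation}

On the other hand $\sigma^2=m\beta(x-\theta y)$. Write
$(x,y)=R(\cos\phi,\sin\phi)$. Then
\[\sigma_i/\sqrt R=\pm\sqrt{m\beta_i}\,\sqrt{\cos\phi-\theta_i\sin\phi}.\]
A continuous branch of the last square root has finite total variation on
$[0,2\pi]$. Hence the points $\sigma/\sqrt R$ lie on $2^n$ paths of length
$O(\sqrt B)$, and they have size $O(\sqrt B)$. Since $R\ll N$,
(\ref{eq:repel}) shows that they are $\gg d/(N\sqrt B)$ apart. Each path thus
carries $O(1+NB/d)$ of them. In all, $\beta$ occurs in
$O(\tau(d)^C(1+NB/d))$ solutions.

The part of $|\Nm\beta|$ made of primes dividing $m$ takes $O(\LL)$ values,
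each with $O(\LL)$ divisors. By (F3), a given $d$ comes from
$O(\tau(d)^n\LL)$ values of $\beta$. It remains to sum over $d\ll B^n$.
\end{proof}

\begin{cor}\label{cor:five}
There are $O((N^{n/3}+N^{4/3})\LL)$ exceptional primes.
\end{cor}
\begin{proof}
If $A\le N^{1/3}$, use the trivial bound. Otherwise $B\le N^{1/3}$.
\end{proof}

\subsection{Sextic forms}\label{subs:sextic}
Let $n=6$. Corollary \ref{cor:five} just fails to save anything, because of the
range where $A$ and $B$ are both near $N^{1/3}$. We return to planes.

\begin{lem}\label{lem:wedge}
Consider solutions whose $\alpha$ lie in one plane, with directions in an arc
of small length $\eta$. Suppose the directions of their $(x,y)$ lie in an arc
of length $\rho\ge\eta$. Then the wedge product of any five of the $\beta$ is
$O(B^5\rho^2\eta^4)$, and that of any six is $O(B^6\rho^2\eta^6)$.
\end{lem}
\begin{proof}
Take an orthonormal basis of $\R^2$ whose first vector lies in the second arc.
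Then $x-\theta y=N(s\xi+s'\xi')$, where $\xi,\xi'$ are fixed bounded vectors,
$s\ll1$ and $s'\ll\rho$. By (\ref{eq:local}),
\[\beta/B=mr^{-2}(A/\alpha_*)^2(s\xi+s'\xi')(1-2t\gamma)+O(\eta^2).\]
The main term is a combination of four fixed bounded vectors, with coefficients
$O(1)$, $O(\rho)$, $O(\eta)$ and $O(\rho\eta)$. All four bounds are at least
$\eta^2$. Expand the wedge product, noting that a non-zero term uses each of
the four vectors at most once.
\end{proof}

For $\lambda,\lambda'\in\C^6$, put
\[D_{\lambda,\lambda'}(\alpha)=\det\begin{pmatrix}
\Tr(\lambda\alpha^{-2})&\Tr(\lambda\theta\alpha^{-2})\\
\Tr(\lambda'\alpha^{-2})&\Tr(\lambda'\theta\alpha^{-2})\end{pmatrix}
=\sum_{i<j}\frac{(\lambda_i\lambda'_j-\lambda_j\lambda'_i)(\theta_j-\theta_i)}
{\alpha_i^2\alpha_j^2}.\]
Thus $\Nm(\alpha)^2D_{\lambda,\lambda'}(\alpha)$ is a form of degree $8$ in
$\alpha$, linear in $\lambda\wedge\lambda'$. Call a plane \emph{good} if, for
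every independent pair $\lambda,\lambda'$, this form is not identically zero
on it.

\begin{lem}\label{lem:generic}
There is a non-zero polynomial $\Phi$ on $\C^6$, depending only on $\theta$,
such that the plane with basis $\nu,\nu'$ is good whenever
$\Phi(\nu'/\nu)\ne0$.
\end{lem}
\begin{proof}
Let $Z$ be the set of $\gamma\in\C^6$ such that
$D_{\lambda,\lambda'}(t-\gamma)$ vanishes identically in $t$ for some
independent $\lambda,\lambda'$. A plane that is not good has $\nu'/\nu\in Z$,
since the factor $\nu^{-2}$ can be absorbed into $\lambda$ and $\lambda'$. The
pairs $\lambda,\lambda'$ range over a Grassmannian, which is projective. So $Z$
is Zariski closed, and we need only find one point outside it.

Take $\gamma=\theta$. Put $F(t)=\sum\lambda_i/(t-\theta_i)$ and
$G(t)=\sum\lambda'_i/(t-\theta_i)$. The rows of the matrix above are
$(-F',-tF'-F)$ and $(-G',-tG'-G)$. Its determinant is the Wronskian $F'G-FG'$,
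which is non-zero because $F$ and $G$ are linearly independent.
\end{proof}

\begin{lem}\label{lem:good}
A good plane $L$ contains the $\alpha$ of $O(B^{7/6})$ solutions.
\end{lem}
\begin{proof}
Cut the directions in $L$ into $O(B)$ arcs of length at most $c/B$, and fix one
arc. By Lemma \ref{lem:wedge} with $\rho=\pi$, and by (F1), any six of its
$\beta$ are dependent. So there is a non-zero $\lambda\in K$ with
$\Tr(\lambda\beta)=0$ for all of them; that is,
\begin{equation}\label{eq:relation}
x\Tr(\lambda\alpha^{-2})=y\Tr(\lambda\theta\alpha^{-2}).
\end{equation}
Multiplied by $\Nm(\alpha)^2$, the two traces become real forms of degree $10$
on $L_\R$. They are not both zero, as $L$ is good. Remove their common factor,
at the cost of at most ten solutions. Then (\ref{eq:relation}) gives the
direction of $(x,y)$ as a continuous function $\Psi$ of the direction of
$\alpha$. This function is either constant or at most ten-to-one.

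Let $M=\lceil CB^{1/6}\rceil$. Cut the arc into $M$ equal parts. Unless $\Psi$
is constant, cut it also at the preimages of $M$ equally spaced directions in
$\R^2$. This leaves $O(M)$ pieces. On each, Lemma \ref{lem:wedge} applies with
$\eta=c/(BM)$ and $\rho=\pi/M$, and the wedge product of five $\beta$ is
$O(BM^{-6})$. For $C$ large it must vanish.

On each piece, then, (\ref{eq:relation}) holds for two independent elements
$\lambda,\lambda'$ of $K$. Eliminating $(x,y)$ gives
$D_{\lambda,\lambda'}(\alpha)=0$. As $L$ is good, this leaves at most eight
directions for $\alpha$. The total is $O(BM)$.
\end{proof}

\begin{prop}\label{prop:sextic}
For $n=6$ there are $O(N^{432/217}\LL)$ exceptional primes.
\end{prop}
\begin{proof}
For each plane $L$ of Lemma \ref{lem:plane}, take a reduced basis $\nu,\nu'$ of
$L\cap\OK$. Restrict to dyadic ranges $|\nu|\asymp W$, $|\nu'|\asymp W'$, where
$W\le W'$ and $WW'\asymp\det L\ll A^{4/5}$. There are
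$O((WW')^6)=O(A^{24/5})$ planes, so the good ones contribute
$O(A^{24/5}B^{7/6})$ solutions.

For fixed $\nu$, the function $\Phi(\nu'/\nu)$ is a non-zero polynomial of
bounded degree in the six integer coordinates of $\nu'$. Hence $O(W^6W'^5)$
planes fail to be good. By (F2), each holds $O(A^2/(WW'))$ solutions. Together
they contribute
\[\ll A^2W^5W'^4\le A^2(WW')^{9/2}\ll A^{28/5}.\]
We conclude that
\[\#\Sol\ll(A^{24/5}B^{7/6}+A^{28/5})\LL=(N^{7/6}A^{37/15}+A^{28/5})\LL.\]
This suffices for $A\le N^{145/434}$. For larger $A$ we have
$B\le N^{72/217}$, and Proposition \ref{prop:gap} applies.
\end{proof}

\section{Square-free values}\label{sec:main}
The two halves now combine to give the main results.

\begin{thm}\label{thm:one}
For every irreducible cubic $f\in\Z[x]$,
\[\#\{1\le x\le N:f(x)\text{ square-free}\}
=N\prod_p\Big(1-\frac{\ell(p^2)}{p^2}\Big)+O(N^{6/7}(\log N)^C),\]
where $C$ and the implied constant depend only on $f$.
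\end{thm}
\begin{proof}
Insert Proposition \ref{prop:cubic} into Proposition \ref{prop:sieve1}.
\end{proof}

\begin{thm}\label{thm:two}
For every form $f\in\Z[x,y]$ with $1\le\deg f\le6$,
\[\#\{|v|\le N:f(v)\text{ square-free}\}
=4N^2\prod_p\Big(1-\frac{\ell_2(p^2)}{p^4}\Big)+O(N^{a}(\log N)^C),\]
where $C$ and the implied constant depend only on $f$, and
\[a=\begin{cases}
4/3&\text{if $\deg_{\irr}(f)\le4$ and $f$ has no linear factor over $\Q$,}\\
3/2&\text{if $\deg_{\irr}(f)\le4$ and $f$ has such a factor,}\\
5/3&\text{if $\deg_{\irr}(f)=5$,}\\
2-2/217&\text{if $\deg_{\irr}(f)=6$.}\end{cases}\]
\end{thm}
\begin{proof}
Let $f$ be square-free of degree at least two. Suppose $p^2|f(v)$ with $v$
primitive, $|v|\le N$ and $p>N$. As $N$ is large, $p$ divides neither the
content of $f$ nor a resultant of two of its irreducible factors. So $p^2|g(v)$
for one such factor $g$. If $g$ is linear, then $g(v)=0$, which leaves $O(1)$
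vectors. Otherwise $p$ is exceptional for $g$, and it accounts for $O(1)$
vectors by Lemma \ref{lem:lattice}. Thus Corollary \ref{cor:five} and
Proposition \ref{prop:sextic} bound $\delta(N)$, and Proposition
\ref{prop:sieve2} gives the result.

Two degenerate cases remain. If $f$ is linear, then $k^2|f(v)$ for
$4N^2\ell_2(k^2)/k^4+O(N)$ vectors, and $f(v)=0$ for $O(N)$ vectors. Summing
against $\mu(k)$ over $k\ll N^{1/2}$ gives the error $O(N^{3/2})$. If $g^2|f$
with $g\in\Z[x,y]$ non-constant, a square-free value needs $g(v)=\pm1$, which
happens $O(N)$ times. The product is then zero, since $\ell_2(p^2)\ge p^3$
whenever $g$ has a zero in $\mathbb P^1(\Z/p)$, and $\sum1/p$ diverges over
these primes.
\end{proof}

\noindent\textbf{Remark.} These theorems contain Theorems 5.1 and 5.2 of
\cite{He}, except in the case $a=3/2$. (We read the factor $\log N$ in the
first line of the latter as $(\log N)^A$, as its statement and proof indicate.)
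In that case \cite{He} prints the exponent $4/3$, which we do not prove. The
proof there passes through Proposition 3.5 of that paper, whose error term is
already $N^{3/2}(\log N)^C$.

Moreover, for $f(x,y)=x$ the printed bound says that
$6N/\pi^2+O(N^{1/3+\epsilon})$ of the integers $1,\dotsc,N$ are square-free. Then
$\zeta(s)/\zeta(2s)$ would have no pole other than $s=1$ in $\Re s>1/3$. So
$\zeta$ could vanish at a point $\rho$ with $\Re\rho>2/3$ only if it also
vanished at $\rho/2$. To our knowledge this is open; the zero-free half-plane
announced in \cite{OA2} is $\Re s>7/8$.

\section{Earlier work and what remains}\label{sec:past}
The asymptotic formula for cubic polynomials is due to Hooley \cite{Ho}, and
that for forms of degree at most six to Greaves \cite{Gr}. Helfgott \cite{He}
sharpened both. Reuss \cite{Re} obtained the first power saving for general
cubic polynomials. From his estimates and a theorem of Evertse and Silverman,
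de la Bret\`eche, Wang and Xu (\cite{BWX}, \S3) deduce
$\delta(N)\ll N^{12/13+\epsilon}$. For sextic forms we know of no earlier power
saving; Xiao \cite{Xi}, for instance, relies on \cite{He} in that case.

The closest argument to ours is that of Reuss, which builds on Heath-Brown
\cite{HB}. He uses the factorization in Lemma \ref{lem:factor}, and notes that
the direction of $\alpha$ nearly determines that of $\beta$. He then constructs
an auxiliary bilinear form on each small box of directions, and counts the
solutions of the resulting system in a reduced basis. By passing to planes
first, we replace these steps by one non-vanishing determinant of order three.
The same factorization underlies the recent treatment of quartic polynomials in
\cite{OA1}, which needs much more geometry.

Several other ideas are borrowed. Factoring in $\Q(\theta)$ and spacing the
factors goes back to Nair \cite{Na}, and for forms to Filaseta \cite{Fi}.
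Determinants of nearby points on an arc are the method of Jarn\'{\i}k
\cite{Ja} and of Bombieri and Pila \cite{BP}; Huxley \cite{Hu} applied them to
rational points close to a curve. Coverings by planes with the exponent that
Lemma \ref{lem:plane} yields appear in \cite{BHPT}. Sorting points into
congruence classes so that they repel, as in Proposition \ref{prop:gap}, is in
the spirit of \cite{HV}. Lemma \ref{lem:trunc} is a simplified form of
Proposition 3.2 of \cite{He}. The lattices of the appendix are those of
\cite{Gr}, and the small divisor in Lemma \ref{lem:short} is a device of
Landreau \cite{La}. We have not seen the three-point argument of Proposition
\ref{prop:cubic}, Proposition \ref{prop:gap} or the argument of
\S\ref{subs:sextic} in the literature on square-free values.

For forms of degree seven, Proposition \ref{prop:gap} and the trivial bound
leave roughly the range $N^{2/7}\le A\le N^{5/14}$. Our argument with planes
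does not cover it.

\appendix
\section{Lattices of solutions}
Let $f$ be a square-free form with $2\le\deg f\le6$. Let $s(k)$ be the least
value of $|v|$ among the non-zero $v$ with $k^2|f(v)$.

\begin{lem}\label{lem:lattice}
There is a constant $C_0$ such that $\ell_2(k^2)\le\tau(k)^{C_0}k^2$ and, for
all $T>0$,
\[\mathscr N_k(T)=4T^2\ell_2(k^2)/k^4+O(\tau(k)^{C_0}T/s(k)).\]
Of the vectors counted by $\mathscr N_k(T)$, only
$O(\tau(k)^{C_0}(T^2/k^2+1))$ are primitive.
\end{lem}
\begin{proof}
The set $\{v:p^2|f(v)\}$ is the union of $p\Z^2$ and the lattices
$\Z v_0+p^2\Z^2$, where $v_0$ runs over the zeros of $f$ in
$\mathbb P^1(\Z/p^2)$. By Hensel's lemma there are $O(1)$ such zeros. Hence
$\{v:k^2|f(v)\}$ is a union of at most $\tau(k)^C$ lattices of index $k^2$.
This bounds $\ell_2(k^2)$ and, by (F2), the number of primitive vectors.

Inclusion--exclusion at each $p|k$ writes the indicator function of the same set
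as a sum of at most $\tau(k)^C$ terms $\pm1_\Lambda$, where each $\Lambda$ is a
lattice on which $k^2|f$. If $\Lambda$ has index $D$ and minimum $s\ge s(k)$,
it has $4T^2/D+O(T/s)$ non-zero points with $|v|\le T$. For $T\ge s$ this holds
because, in a reduced basis, the square becomes a parallelogram of perimeter
$O(T/s)$. For $T<s$ it follows from $D\gg s^2$. Finally, the terms $\pm1/D$ add
up to the density $\ell_2(k^2)/k^4$.
\end{proof}

\begin{lem}\label{lem:short}
If $f$ has no linear factor over $\Q$ and $1\le Y\le N$, then
\[\sum_{k\le Y}\tau(k)^{C_0}/s(k)\ll Y^{1/2}\LL.\]
\end{lem}
\begin{proof}
The terms with $s(k)>Y^{1/2}$ contribute $O(Y^{1/2}\LL)$. For $v\ne0$ we have
$f(v)\ne0$; let $q(v)$ be the product of the primes whose squares divide
$f(v)$. The remaining terms contribute at most
\[\sum_{0<|v|\le Y^{1/2}}\tau(q(v))^{C_0+1}/|v|.\]
Let $e$ be the product of the $\lfloor\omega(q)/3\rfloor$ smallest prime
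factors of $q=q(v)$. Then $e\le q^{1/3}\ll|v|$ and $\tau(q)\le4\tau(e)^3$. For
$1\le T\le N$, Lemma \ref{lem:lattice} now gives
\[\sum_{0<|v|\le T}\tau(q(v))^{C_0+1}
\ll\sum_{k\ll T}\tau(k)^{C}\mathscr N_k(T)
\ll\sum_{k\ll T}\tau(k)^{C}\Big(\frac{T^2}{k^2}+T\Big)\ll T^2\LL.\]
Partial summation completes the proof.
\end{proof}

\end{document}
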